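\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\P{{\mathrm P}}
\def\R{{\mathbb R}}
\def\cX{{\mathcal X}}
\def\cT{{\mathcal T}}
\def\cN{{\mathcal N}}
\def\cB{{\mathcal B}}
\def\Dgm{{\mathrm{Dgm}}}
\def\dist{{\mathrm{dist}}}
\def\dB{d_{\mathrm B}}
\def\dH{d_{\mathrm H}}

\begin{document}

\title{\LARGE On the failure of the bottleneck bootstrap for persistence diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bottleneck bootstrap is a common way to decide which features of a persistence diagram are real. It is known to be valid for diagrams of smoothed density estimates. We prove that it fails for the diagram of the point cloud itself. For a sample from any positive continuous density on a closed $d$-dimensional manifold, its coverage tends to zero at every nominal level and in every homological degree from $0$ to $d$. The only exception is degree zero on curves. When $d\ge2$, it declares polynomially many noise features significant. Resampling the Hausdorff distance instead is valid, and can bring the radius arbitrarily close to the true error without knowledge of the dimension or the density.
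\end{abstract}

\section{Introduction}

Persistent homology is the main tool of topological data analysis \citep{elz,cm}. It describes a data set by the components, loops and cavities that appear and disappear as the scale grows. For a compact set $A\subset\R^D$, consider the offsets
\[
A^t:=\{z\in\R^D:\dist(z,A)\le t\},\qquad t\ge0.
\]
The persistence diagram $\Dgm_k(A)$ has one point $(b,t)$ for each $k$-dimensional homology class of the offsets that is born at scale $b$ and dies at scale $t$. For finite $A$ it is the diagram of the \v{C}ech filtration. If $\cX$ is a sample from a manifold $M$, then $\Dgm_k(\cX)$ estimates $\Dgm_k(M)$. It also contains many points near the diagonal that are due to sampling alone.

How should these points be told apart from the real ones? \citet{fasy} posed this as a problem of constructing confidence sets in the bottleneck distance, and gave several conservative solutions. \citet{robust} then proposed the \emph{bottleneck bootstrap}. One draws a bootstrap sample \citep{efron}, recomputes the diagram, and takes an upper quantile of its distance to the original diagram as the confidence radius. The method needs no tuning, treats each degree separately, and gives tighter bands.

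\citet{robust} proved its validity for diagrams of kernel density estimators with a fixed bandwidth, under a Morse condition. It is used more widely. Software offers it for the distance function of a point cloud \citep{tda}, and \citet{cmo} applied it to Mapper, leaving its validity there open. To our knowledge, it has been neither justified nor refuted for $\Dgm_k(\cX)$.

This paper answers the question in the negative, for every closed manifold and every positive continuous density. The starting point is the argument by which \citet{lh} showed that the bootstrap fails for Chatterjee's rank correlation. They rewrite the bootstrapped statistic in terms of the observations that survive resampling, and then average over the data and the weights together. This reveals a shift governed by the probability $1/e$ that an observation is left out. For diagrams we find a dilation in place of a shift. The noise in the bootstrapped diagram is an almost exact copy of the original noise, enlarged by the factor $(1-1/e)^{-1/d}$. The bottleneck distance matches the two copies with each other, so the bootstrap measures only the enlargement and misses most of the noise.

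There is a simple valid alternative. We show that bootstrapping the Hausdorff distance gives an asymptotically valid radius of the right order. Deleting a small fraction of the sample at random gives one that is nearly sharp.

\section{Main results}

\subsection{Setup}

Let $M\subset\R^D$ be a smooth, compact, connected submanifold without boundary, of dimension $d\ge1$ and reach $\tau>0$. Let $X_1,\ldots,X_n$ be independent draws from a continuous density $f$ on $M$ with $f_0:=\min f>0$, and put $\cX:=\{X_1,\ldots,X_n\}$. These conditions are in force throughout. With $\omega_d$ the volume of the unit ball in $\R^d$, set
\[
r_n:=\Big(\frac{\log n}{n\,\omega_df_0}\Big)^{1/d}.
\]

Homology has coefficients in $\mathbb Z_2$. The \emph{persistence} of a point $(b,t)$ is $t-b$. The bottleneck distance $\dB$ between two diagrams is the infimum of those $\delta$ for which some partial matching moves points by at most $\delta$ in the maximum norm and leaves unmatched only points of persistence at most $2\delta$. The Hausdorff distance is denoted by $\dH$.

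Let $\cX^*$ consist of $n$ draws with replacement from $\cX$. The estimation error and its bootstrap version are
\[
\Delta_k:=\dB\big(\Dgm_k(\cX),\Dgm_k(M)\big),\qquad
\Delta_k^*:=\dB\big(\Dgm_k(\cX^*),\Dgm_k(\cX)\big).
\]
Fix $\alpha\in(0,1)$ and let $\hat c_k$ be the $(1-\alpha)$-quantile of $\Delta^*_k$ given the data. The bottleneck bootstrap confidence set covers $\Dgm_k(M)$ when $\Delta_k\le\hat c_k$. A point of $\Dgm_k(\cX)$ is declared \emph{significant} when its persistence exceeds $2\hat c_k$. To treat all degrees at once, one uses $\Delta:=\max_k\Delta_k$ and the corresponding quantile $\hat c$ of $\max_k\Delta_k^*$.

\subsection{Theory}

We first recall the stability theorem. It concerns the diagram $\Dgm_k(F)$ of the sublevel sets of a function $F$, of which $\Dgm_k(A)$ is the case $F=\dist(\cdot,A)$.

\begin{proposition}[\citealp{ceh07,csgo}]\label{prop:stab}
Let $F,G$ be continuous, proper and bounded below on a compact manifold or on $\R^D$. Then $\dB(\Dgm_k(F),\Dgm_k(G))\le\|F-G\|_\infty$ for every $k$. In particular, $\Delta\le\dH(\cX,M)$.
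\end{proposition}

Our main result is the following.

\begin{theorem}[Failure of the bottleneck bootstrap]\label{thm:main}
Let $\lambda:=(1-1/e)^{-1/d}$.
\begin{enumerate}
\item[(i)] (radius) Up to $o_\P(1)$ terms, the errors and the bootstrap radii are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
degree & error$/r_n$ & radius$/r_n$\\
\midrule
$k=d$, or all degrees at once & $1$ & $\lambda-1$\\
$k=d-1$ & $1/2$ & $\lambda-1$\\
$1\le k\le d-2$ & at least $1/6$ & at most $\lambda-1$\\
$k=0$ and $d\ge2$ & $1/4$ & $(\lambda-1)/2$\\
\bottomrule
\end{tabular}
\end{center}
\item[(ii)] (coverage) We have $\P(\Delta\le\hat c)\to0$. For every $0\le k\le d$ we have $\P(\Delta_k\le\hat c_k)\to0$, except when $(d,k)=(1,0)$, where the limit is $1$.
\item[(iii)] (false discoveries) Let $d\ge2$ and $0\le k<d$. Put $\sigma_k:=2(\lambda-1)$ if $k\in\{0,d-1\}$ and $\sigma_k:=6(\lambda-1)$ otherwise. Then $\sigma_k<1$. For every $\delta>0$, with probability tending to one, at least $n^{1-\sigma_k^d-\delta}$ points of $\Dgm_k(\cX)$ die before $2r_n$ and are declared significant.
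\end{enumerate}
\end{theorem}

The points in (iii) are spurious, since no point of $\Dgm_k(M)$ dies before $\tau/4$ (Lemma \ref{lem:reduce}). In degree zero the \v{C}ech and Vietoris--Rips diagrams agree up to scaling, so the statements for $k=0$ hold for both.

The next result covers any resampling scheme that retains a fixed fraction $q$ of the observations. The bootstrap has $q=1-1/e$. For $S\subset\{1,\ldots,n\}$, write $\cX_S:=\{X_i:i\in S\}$.

\begin{theorem}[A valid alternative]\label{thm:valid}
Let $S$ be a random nonempty index set, independent of the data, with $|S|/n\to q\in(0,1)$ in probability.
\begin{enumerate}
\item[(i)] Let $\hat h$ be the $(1-\alpha)$-quantile of $\dH(\cX_S,\cX)$ given the data. Then
\[
\P\big(\Delta\le\dH(\cX,M)\le\hat h\big)\to1,\qquad \hat h/\Delta\to q^{-1/d}\ \text{ in probability.}
\]
\item[(ii)] If $\hat c_d$ is computed from $\cX_S$ in place of $\cX^*$, then $\hat c_d/\Delta_d\to q^{-1/d}-1$ in probability. Its coverage therefore tends to $0$ if $q>2^{-d}$, and to $1$ if $q<2^{-d}$.
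\end{enumerate}
\end{theorem}

By (ii), no fixed resampling fraction repairs the bottleneck bootstrap in all dimensions. By (i), the Hausdorff radius is valid for every fraction, and it exceeds the true error asymptotically by a factor of at most $1/q$. For comparison, the subsampling method of \citet{fasy} uses $b=o(n/\log n)$ points. Its radius is of order $r_b$, which exceeds $r_n$ by a diverging factor. Their concentration methods require the dimension and an estimate of the density.

It has long been known that repeated observations can break the bootstrap. Examples are the sample maximum \citep{bf}, matching estimators \citep{ai}, and Chatterjee's correlation \citep{lh}. In topological data analysis, the closest results concern Betti numbers. \citet{rkp} pointed out the trouble that repeated points cause for persistent Betti numbers and developed a smoothed bootstrap, and \citet{su} established failure for the zeroth Betti curve. Betti numbers count features, whereas the bottleneck distance depends on an optimal matching of the rarest and longest ones. Results for the former do not determine the coverage studied here.

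Several ingredients of our proof have precedents. The rate $r_n$ appears in \citet{cglm}. Laws for the covering radius, the longest edge of the minimal spanning tree, and the vanishing of homology go back to \citet{janson}, \citet{penrose} and \citet{bw}, and \citet{ch} studied extremal lifetimes. \citet{acd} showed that the diagram of a dense subset of a manifold splits into three regions, and that the large-scale features move only quadratically. Lemma \ref{lem:reduce} is a version of their result. The main new ingredient is Lemma \ref{lem:rigid}, which compares the entire noise parts of two random diagrams.

We do not treat Vietoris--Rips diagrams in positive degrees, manifolds with boundary, or the coverage in individual degrees above $d$.

\subsection{Numerical values}

Table \ref{tab} evaluates the limits above for the standard bootstrap. The shortfall grows with the dimension. On a surface, the radius in degree one is about half of the true error, and at least $n^{0.73}$ spurious loops are declared significant. These are limits and not simulation results. The proofs neglect terms that are only logarithmically small, so convergence may be slow.

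\begin{table}[ht]
\centering
\caption{Limiting ratios of radius to error, and the exponent in Theorem \ref{thm:main}(iii)}\label{tab}
\begin{tabular}{ccccc}
\toprule
$d$ & $\hat c/\Delta$ & $\hat c_k/\Delta_k$, $k\in\{0,d-1\}$ & $1-\sigma_{d-1}^d$ & $\hat h/\Delta$\\
\midrule
1 & 0.582 & 1.164 & -- & 1.582\\
2 & 0.258 & 0.516 & 0.734 & 1.258\\
3 & 0.165 & 0.330 & 0.964 & 1.165\\
4 & 0.122 & 0.243 & 0.997 & 1.122\\
\bottomrule
\end{tabular}
\end{table}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:valid}}

We begin with notation. Let $\rho$ be the geodesic distance on $M$. For a finite nonempty $A\subset M$, put
\[
g_A:=\rho(\cdot,A),\qquad h(A):=\max_Mg_A.
\]
For a continuous $\varphi$ on $M$, let $\cN_k(\varphi)$ consist of the points of $\Dgm_k(\varphi)$ with finite death. The other points have infinite death, and we call their first coordinates the \emph{essential births}. Their number is the Betti number $\beta_k$ of $M$. Proposition \ref{prop:stab} applies separately to $\cN_k$ and to the essential births. We write $\cN_k(A):=\cN_k(g_A)$. All its coordinates are at most $h(A)$. Finally, $\sqcup$ is the union of multisets, $B_R$ is the open ball of radius $R$ about $0$ in $\R^d$, and ``whp'' means with probability tending to one.

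As in \citet{lh}, let $W_i$ be the number of times that $X_i$ is drawn, and let $S:=\{i:W_i>0\}$. Offsets ignore multiplicities, so
\begin{equation}\label{eq:key}
\Dgm_k(\cX^*)=\Dgm_k(\cX_S).
\end{equation}
We will condition on $S$ rather than on the data. Then $\cX_S$ is an ordinary sample from $f$ of size $|S|$. The first lemma gives this size and shows that the unconditional law determines the bootstrap quantiles.

\begin{lemma}\label{lem:thin}
For the bootstrap, $|S|/n\to1-1/e$ in probability. For any scheme, let $Y_n$ be a function of the data and $S$, and let $\hat y_n$ be its $(1-\alpha)$-quantile given the data. If $Y_n\le c+o_\P(1)$ for a constant $c$, then $\hat y_n\le c+o_\P(1)$. The same holds for lower bounds.
\end{lemma}

Next we separate the noise from the signal.

\begin{lemma}\label{lem:reduce}
The diagram $\Dgm_k(M)$ consists of points $(0,t_1),\ldots,(0,t_{\beta_k})$ with $t_j\ge\tau/4$, and of points with birth at least $\tau/4$. There are constants $C,h_0>0$, depending only on $M$, with the following property. If $h(A)\le h_0$, then $\Dgm_k(A)$ is within bottleneck distance $Ch(A)^2$ of
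\[
\cN_k(A)\sqcup\big\{\Dgm_k(M)\text{ with each }(0,t_j)\text{ moved to }(b_j,t_j)\big\},
\]
where $b_1,\ldots,b_{\beta_k}$ are the essential births of $g_A$ in degree $k$, in some order.
\end{lemma}

The noise comes from holes in the sample, and superlevel sets let us treat the holes one at a time. Let $\varphi\ge0$ be continuous with compact support, on $M$ or on $\R^d$. Let $\cB_j(\varphi)$ be the diagram of the groups $H_j(\{\varphi>s\})$, $s\ge0$, where a class that is alive for $b<s<t$ is recorded as $(b,t)$. This is the superlevel diagram truncated at level $0$. It is unchanged by a change of coordinates, and it satisfies $\dB(\cB_j(\varphi),\cB_j(\varphi'))\le\|\varphi-\varphi'\|_\infty$. Call a finite sum $\varphi=\sum_i\varphi_i$ of such functions \emph{disjoint} if the sets $\{\varphi_i>0\}$ are disjoint. In that case the homology groups are direct sums, so
\begin{equation}\label{eq:add}
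\cB_j(\varphi)=\bigsqcup_i\cB_j(\varphi_i).
\end{equation}

\begin{lemma}\label{lem:dual}
Let $\varphi$ be continuous on $M$. Then $\cN_k(\varphi)$ is empty for $k\ge d$, and the only essential birth in degree $d$ is $\max\varphi$. Suppose also that $\min\varphi=0<\max\varphi$, and that each component of $\{\varphi>0\}$ lies in a contractible subset of $M$. Then all essential births in degrees below $d$ are $0$, and
\[
\cN_k(\varphi)=\cB_{d-1-k}(\varphi)\quad(0\le k\le d-2),\qquad
\cN_{d-1}(\varphi)\sqcup\{(0,\max\varphi)\}=\cB_0(\varphi).
\]
\end{lemma}

We now classify the holes by shape. Fix $\epsilon\in(0,1/20)$ and tile $\R^d$ by a grid of closed cubes of diameter $\epsilon/2$. A \emph{shape} is a finite union of these cubes. For a bounded measurable $E\subset\R^d$, put
\[
v(E):=\mathrm{Leb}(E)/\omega_d,\qquad \psi_E:=\dist(\cdot,\R^d\setminus E).
\]
Let $v_0$ be the value of $v$ on one cube, and let $L:=4\lceil2/v_0\rceil$. Let $\cT$ be the finite family of nonempty shapes $T\subset B_{L+1}$ with $v(T)\le1-3v_0/4$.

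Let $A$ be a sample of size $m$ from $f$, and put
\[
\varphi_A:=(g_A/r_m-\epsilon)_+ .
\]
For each $x\in M$, identify the tangent space isometrically with $\R^d$ and define the chart $\Psi_x(u):=\exp_x(r_mu)$. A \emph{piece} is a continuous function $\varphi\ge0$ on $M$ that vanishes outside $\Psi_x(B_{L+1})$ for some $x$. It has \emph{type} $T$ if, for such an $x$, we have $|\varphi\circ\Psi_x-\psi_T|\le2\epsilon$ on $B_{L+1}$.

\begin{lemma}\label{lem:shapes}
As $m\to\infty$, both of the following hold whp.
\begin{enumerate}
\item[(i)] The function $\varphi_A$ is a disjoint sum of pieces, each of which is bounded by $\epsilon$ or is assigned a type in $\cT$. For each $T\in\cT$, at most $m^{1-v(T)-3v_0/4}$ pieces are assigned type $T$.
\item[(ii)] The function $\varphi_A$ is also a disjoint sum of a remainder and, for each $T\in\cT$, at least $m^{1-v(T)-v_0/2}$ pieces of type $T$.
\end{enumerate}
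\end{lemma}

The lower bound in (ii) exceeds the upper bound in (i) by a power of $m$. This is possible because a type is only an approximate description, and a hole becomes polynomially more frequent when it is shrunk slightly. Every hole of one sample therefore finds a look-alike in any other sample of comparable size.

\begin{lemma}\label{lem:rigid}
Let $A$ and $A'$ be samples from $f$ of sizes $m,m'\to\infty$, with $m/m'$ bounded away from $0$ and $\infty$. They may depend on each other in any way. Then, for every $k$,
\[
\dB\big(\cN_k(A)/r_m,\ \cN_k(A')/r_{m'}\big)\to0\quad\text{in probability.}
\]
\end{lemma}

It remains to measure the noise. For $0\le k<d$, define
\[
(a_k,\bar a_k):=\begin{cases}(1,1),&k=d-1,\\ (1/3,1),&1\le k\le d-2,\\ (1/2,1/2),&k=0\text{ and }d\ge2.\end{cases}
\]

\begin{lemma}\label{lem:size}
Let $A$ be a sample of size $m\to\infty$ from $f$, and let $0\le k<d$.
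\begin{enumerate}
\item[(i)] We have $h(A)/r_m\to1$ in probability, and the essential births of $g_A$ in degree $k$ are $o_\P(r_m)$.
\item[(ii)] The largest coordinate in $\cN_k(A)/r_m$ is at most $\bar a_k+o_\P(1)$.
\item[(iii)] For $\sigma\in(0,1)$ and $\delta>0$, whp at least $m^{1-\sigma^d-\delta}$ points of $\cN_k(A)/r_m$ have birth at most $\delta$ and death at least $\sigma a_k-\delta$.
\end{enumerate}
\end{lemma}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $S$, Lemmas \ref{lem:rigid} and \ref{lem:size} apply to $\cX_S$ and $\cX$. By Lemma \ref{lem:thin}, $r_{|S|}/r_n\to\lambda$ in probability. Let $A$ be either $\cX$ or $\cX_S$. By Lemmas \ref{lem:reduce}, \ref{lem:dual} and \ref{lem:size}(i), $\Dgm_k(A)$ is within $o_\P(r_n)$ of
\begin{equation}\label{eq:model}
\begin{cases}
\cN_k(A)\sqcup\Dgm_k(M),&k<d,\\
\Dgm_d(M)\text{ with }(0,t_1)\text{ moved to }(h(A),t_1),&k=d,\\
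\Dgm_k(M),&k>d.
\end{cases}
\end{equation}
Here we used $\beta_d=1$. By \eqref{eq:key}, we may compute both $\Delta_k$ and $\Delta_k^*$ from \eqref{eq:model}.

\textbf{Proof of the first statement.} For $k>d$, both distances are $o_\P(r_n)$.

For $k=d$, the point $(h(A),t_1)$ stays a fixed distance away from the diagonal and from all other points of its diagram. Hence
\begin{equation}\label{eq:top}
\Delta_d=h(\cX)+o_\P(r_n),\qquad \Delta^*_d=h(\cX_S)-h(\cX)+o_\P(r_n).
\end{equation}
After division by $r_n$, these tend to $1$ and $\lambda-1$.

Let $k<d$. The points of $\cN_k(A)$ tend to the origin, while those of $\Dgm_k(M)$ have death at least $\tau/4$. So $\Delta_k$ is, up to $o_\P(r_n)$, half the largest persistence in $\cN_k(\cX)$. Lemma \ref{lem:size} gives
\[
a_k/2-o_\P(1)\le\Delta_k/r_n\le\bar a_k/2+o_\P(1).
\]
By Lemma \ref{lem:rigid}, $\cN_k(\cX_S)$ is within $o_\P(r_n)$ of the dilated diagram $\lambda\cN_k(\cX)$. Matching each point of $\cN_k(\cX)$ with its dilate, and using Lemma \ref{lem:size}(ii), we get
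\begin{equation}\label{eq:upper}
\Delta_k^*/r_n\le(\lambda-1)\bar a_k+o_\P(1).
\end{equation}
If $a_k=\bar a_k$, this bound is attained. Indeed, $\cN_k(\cX_S)/r_n$ then contains a point $(0,\lambda a_k)+o_\P(1)$. Leaving it unmatched costs $\lambda a_k/2-o_\P(1)$. Matching it costs at least $(\lambda-1)a_k-o_\P(1)$, by Lemma \ref{lem:size}(ii) for $\cX$. Since $\lambda<2$, the second cost is the smaller.

Taking maxima over $k$ gives the limits for all degrees at once. Lemma \ref{lem:thin} transfers each statement about $\Delta^*_k$, or their maximum, to the quantile.

\textbf{Proof of the second statement.} We have $\lambda^d=e/(e-1)$ and
\[
\frac32<\frac e{e-1}<1.582<\frac{343}{216}=\Big(\frac76\Big)^3.
\]
Thus $\lambda-1$ lies in $(1/2,1)$ for $d=1$, is below $1/2$ for $d\ge2$, and is below $1/6$ for $d\ge3$. Degrees $1\le k\le d-2$ occur only when $d\ge3$. Comparing the two columns in (i) proves the claim.

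\textbf{Proof of the third statement.} The same inequalities show that $\sigma_k<1$. Note that $\sigma_ka_k=2(\lambda-1)\bar a_k$, so that $2\hat c_k/r_n\le\sigma_ka_k+o_\P(1)$. Choose $\sigma\in(\sigma_k,1)$ and $\delta'>0$ with
\[
\sigma a_k-2\delta'>\sigma_ka_k,\qquad \sigma^d+\delta'<\sigma_k^d+\delta.
\]
Apply Lemma \ref{lem:size}(iii) with $\sigma$ and $\delta'$. By \eqref{eq:model}, the points it provides correspond to distinct points of $\Dgm_k(\cX)$. Whp these die before $2r_n$ and have persistence above $2\hat c_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valid}]
Now $r_{|S|}/r_n\to q^{-1/d}$ in probability. Statement (ii) follows from \eqref{eq:top}, whose proof holds for any $q$, and from Lemma \ref{lem:thin}.

For (i), first note that $\dH(\cX_S,\cX)\le h(\cX_S)$. Conversely, condition on $S$ and $\cX_S$, and let $p$ maximize $g_{\cX_S}$. Fix $\delta>0$. The $n-|S|$ omitted observations are independent draws from $f$. Each falls within geodesic distance $\delta r_n$ of $p$ with probability at least $c\delta^d(\log n)/n$, for a constant $c>0$. So whp one of them does. Its geodesic distance to $\cX_S$ is at least $h(\cX_S)-\delta r_n$. Geodesic and Euclidean distances agree to first order, and hence $\dH(\cX_S,\cX)/r_n\to q^{-1/d}$ in probability. By Lemma \ref{lem:thin}, $\hat h/r_n$ has the same limit, which exceeds $1$. Finally, $\Delta_d\le\Delta\le\dH(\cX,M)\le h(\cX)$, and both ends are $(1+o_\P(1))r_n$.
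\end{proof}

\section{Auxiliary proofs}

\subsection{Proof of Lemma \ref{lem:thin}}

We have $\P(W_i=0)=(1-1/n)^n\to1/e$. For $i\ne j$, we have $\P(W_i=W_j=0)=(1-2/n)^n\le\P(W_i=0)^2$. So the variance of $|S|$ is at most $n$, and the first claim follows. For the second, fix $\delta>0$. The conditional probability that $Y_n>c+\delta$ has expectation tending to zero. By Markov's inequality it is whp smaller than $\alpha$, and then $\hat y_n\le c+\delta$. Lower bounds are handled in the same way, with $1-\alpha$ in place of $\alpha$. \qed

\subsection{Proof of Lemma \ref{lem:reduce}}

We use two facts from \citet[Theorem 4.8]{federer}. First, the nearest point map $\pi$ is continuous on $\{\dist(\cdot,M)<\tau\}$ and is constant on each segment from $z$ to $\pi(z)$. Second, if $x$ is a nearest point of $M$ to $z$, and $s:=|z-x|$, then $|\langle z-x,y-x\rangle|\le s|y-x|^2/(2\tau)$ for all $y\in M$. Expanding the square gives
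\begin{equation}\label{eq:reach}
s^2+(1-s/\tau)|x-y|^2\le|z-y|^2\le s^2+(1+s/\tau)|x-y|^2.
\end{equation}
By smoothness and compactness, we also have $|x-y|\le\rho(x,y)\le|x-y|+C|x-y|^2$ on $M$. Here and below, $C$ depends only on $M$.

Write $h=h(A)$ and $s=s(z)=\dist(z,M)$. Take a continuous $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\tau/4]$ and $0$ on $[\tau/2,\infty)$. Define
\[
F(z):=\big\{s^2+\chi(s)\,g_A(\pi(z))^2\big\}^{1/2},
\]
with $F=s$ where $s\ge\tau/2$.

We claim that $\|F-\dist(\cdot,A)\|_\infty\le Ch^2$. Suppose that $s\le\tau/4$, and let $a:=\dist(\pi(z),A)\le h$. By \eqref{eq:reach}, $|\dist(z,A)^2-s^2-a^2|\le sa^2/\tau$. So $\dist(z,A)$ is within $a^2/\tau$ of $(s^2+a^2)^{1/2}$. Also $|g_A(\pi(z))-a|\le Ch^2$, which proves the claim in this case. If $s\ge\tau/4$, then both $F(z)$ and $\dist(z,A)$ lie in $[s,s+Ch^2]$, the latter by the upper bound in \eqref{eq:reach}. By Proposition \ref{prop:stab}, it now suffices to prove the lemma for $\Dgm_k(F)$.

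For $t\le\tau/4$, sliding $z$ to $\pi(z)$ deformation retracts $\{F\le t\}$ onto $\{g_A\le t\}$. So the two filtrations have isomorphic persistent homology up to level $\tau/4$. Moreover, $\{g_A\le t\}=M$ for $t\ge h$. Hence, for $h<\tau/8$, the diagram $\Dgm_k(F)$ consists of $\cN_k(A)$, of points $(b_j,t_j')$ with $t_j'\ge\tau/4$ for $1\le j\le\beta_k$, and of points with birth at least $\tau/4$. The same argument with $g_A$ replaced by $0$ gives the stated description of $\Dgm_k(M)$.

Finally, $\max(F,\tau/8)$ and $\max(s,\tau/8)$ differ by at most $Ch^2$, so their diagrams admit a matching of cost at most $2Ch^2$. This truncation removes $\cN_k(A)$, raises the births $b_j$ and $0$ to $\tau/8$, and leaves the other points unchanged. The points with birth $\tau/8$ are at distance at least $\tau/16$ from the diagonal and from the points with birth at least $\tau/4$. For small $h$ they are therefore matched among themselves. After relabeling, $t_j'$ is within $2Ch^2$ of $t_j$. Restoring the births $b_j$ and the points of $\cN_k(A)$ completes the proof. \qed

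\subsection{Proof of Lemma \ref{lem:dual}}

We use the symmetry theorem of \citet{ceh09} for a function on a closed $d$-manifold, which has two parts.
\begin{itemize}
\item Sublevel classes of degree $k$ that are born at $b$ and die at $t<\infty$ correspond bijectively to superlevel classes of degree $d-1-k$ that are born at $t$ and die at $b$.
\item Sublevel classes of degree $k$ that are born at $b$ and never die correspond bijectively to superlevel classes of degree $d-k$ that are born at $b$ and never die.
\end{itemize}
The theorem holds for Morse functions. It extends to continuous functions by uniform approximation and Proposition \ref{prop:stab}.

There are no classes of negative degree. Since $M$ is connected, exactly one superlevel class of degree $0$ never dies, and it is born at $\max\varphi$. This proves the first assertion.

Under the additional hypothesis, the map $H_j(\{\varphi>s\})\to H_j(M)$ is zero for $j\ge1$ and $s\ge0$. So the superlevel classes of degree $j\ge1$ that never die are all born at level $0$. This gives the claim about essential births, and shows that these classes contribute nothing to $\cB_j(\varphi)$. Thus $\cB_j(\varphi)$ consists of the superlevel classes that die, together with $(0,\max\varphi)$ when $j=0$. \qed

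\subsection{Proof of Lemma \ref{lem:shapes}}

Write $r=r_m$. Uniformly in $x$, the chart $\Psi_x$ maps $B_{L+3}$ onto the geodesic ball of radius $(L+3)r$ about $x$. It multiplies distances by $(1+o(1))r$ and volumes by $(1+o(1))r^d$. Say that a shape $T\subset B_{L+3}$ is \emph{vacant at} $x$ if $\Psi_x(T)$ contains no point of $A$. Since $f_0\omega_dr^d=(\log m)/m$, we have
\begin{equation}\label{eq:vac}
\P(T\text{ is vacant at }x)=\Big(1-\int_{\Psi_x(T)}f\Big)^m\le m^{-v(T)+o(1)}.
\end{equation}
If $f\le(1+v_0/4)f_0$ on the chart and $v(T)\le1$, the same probability is at least $m^{-v(T)-v_0/4-o(1)}$.

\textbf{Step 1: vacancies are rare.} Let $\Gamma$ be a fixed maximal $r$-separated subset of $M$. Then $|\Gamma|=O(r^{-d})\le m$ for large $m$. There are finitely many shapes in $B_{L+3}$. By \eqref{eq:vac} and Markov's inequality, whp every such shape $T$ satisfies
\begin{equation}\label{eq:count}
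\big|\{x\in\Gamma:T\text{ is vacant at }x\}\big|\le m^{1-v(T)+v_0/4}.
\end{equation}
In particular, no shape with $v(T)>1+v_0/4$ is vacant at a point of $\Gamma$. We work on this event in Steps 2 and 3.

\textbf{Step 2: holes are small.} Let $V:=\{g_A>\epsilon r\}=\{\varphi_A>0\}$. For large $m$, any cube whose image under a chart meets $V$ is vacant, because that image has diameter less than $\epsilon r$.

Suppose that a component $U$ of $V$ has diameter greater than $Lr$. Take $p\in U$, and $x\in\Gamma$ with $\rho(p,x)<r$. By connectedness, $U$ contains points at distances $2ir$ from $p$ for $0\le i<L/4$. In the chart $\Psi_x$ they lie in $L/4$ distinct cubes inside $B_{L+3}$. These cubes form a vacant shape with $v\ge2$, contradicting Step 1. So every component has diameter at most $Lr$.

\textbf{Step 3: proof of (i).} Assign each component of $V$ to a point of $\Gamma$ at distance less than $r$ from it. Let $U_x$ be the union of the components assigned to $x$. Then $U_x=\Psi_x(O_x)$ for an open set $O_x\subset B_{L+1}$. Let $\varphi_x$ equal $\varphi_A$ on $U_x$ and $0$ elsewhere. We claim that
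\[
r\varphi_x=\rho(\cdot,M\setminus U_x).
\]
Indeed, a shortest geodesic from $p\in U_x$ to $A$ has left $V$ after length $g_A(p)-\epsilon r$. Conversely, $g_A$ is $1$-Lipschitz and equals $\epsilon r$ on the boundary of the component of $p$, so no shorter path leaves $U_x$. Thus $\varphi_A=\sum_{x\in\Gamma}\varphi_x$ is a disjoint sum of pieces, and $\varphi_x\circ\Psi_x=\psi_{O_x}+o(1)$ uniformly.

Let $T_x$ be the union of the cubes contained in $O_x$. Every other cube meets the complement of $O_x$, so
\begin{equation}\label{eq:inner}
\psi_{T_x}\le\psi_{O_x}\le\psi_{T_x}+\epsilon/2.
\end{equation}
If $T_x$ is empty, then $\varphi_x\le\epsilon$. Otherwise we assign $\varphi_x$ the type $T_x$.

For a nonempty shape $T$, let $T^+$ be $T$ together with one further cube that touches it, chosen by a fixed rule. Every point of $T_x^+$ is within $\epsilon/2$ of $O_x$. So for large $m$ the shape $T_x^+$ is vacant at $x$. Since $v(T^+)=v(T)+v_0$, \eqref{eq:count} shows that at most $m^{1-v(T)-3v_0/4}$ points $x$ have $T_x=T$. If there is any such point, the exponent is nonnegative, and so $T\in\cT$.

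\textbf{Step 4: proof of (ii).} Fix a neighborhood of a minimizer of $f$ on which $f\le(1+v_0/4)f_0$. For some $c>0$, it contains at least $cm/\log m$ disjoint deterministic windows $\Psi_y(B_{L+3})$. Say that a window \emph{realizes} $T\in\cT$ if $T$ is vacant at $y$, and no other cube meeting $B_{L+2}$ is vacant at $y$. A window realizes at most one shape.

Let $Z_T$ be the number of windows in which $T$ is vacant. Its mean $\mu_T$ satisfies
\[
\mu_T\ge m^{1-v(T)-v_0/4-o(1)}\to\infty.
\]
Vacancies of sets that overlap only in a null set are negatively correlated, because $(1-p-p')^m\le(1-p)^m(1-p')^m$. This has two consequences. First, the variance of $Z_T$ is at most $\mu_T$, so $Z_T/\mu_T\to1$ in probability. Second, by \eqref{eq:vac} for a single cube, the expected number of windows in which $T$ is vacant but not realized is at most $\mu_Tm^{-v_0+o(1)}=o(\mu_T)$. Hence, whp, every $T\in\cT$ is realized in at least $\mu_T/2\ge m^{1-v(T)-v_0/2}$ windows.

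In a window that realizes $T$, we have, uniformly on $B_{L+2}$,
\[
\psi_T-o(1)\le g_A\circ\Psi_y/r\le\psi_T+\epsilon/2+o(1).
\]
The lower bound holds because $T$ is vacant. The upper bound holds because the nearest point of the closure of $\R^d\setminus T$ lies in a cube that is not vacant. So $\varphi_A\circ\Psi_y$ vanishes on $B_{L+2}$ outside the interior of $T$, and it is within $\epsilon+o(1)$ of $\psi_T$. The function that equals $\varphi_A$ on $\Psi_y(T)$ and $0$ elsewhere is therefore a piece of type $T$. These pieces and the rest of $\varphi_A$ form a disjoint sum. \qed

\subsection{Proof of Lemma \ref{lem:rigid}}

By Lemma \ref{lem:dual}, we may assume that $k<d$. Put $j:=d-1-k$. Fix $\epsilon$, and work on the event that Lemma \ref{lem:shapes} holds for both samples. Its probability tends to one by a union bound, whatever the dependence between them. Pieces are supported in small geodesic balls, so Lemma \ref{lem:dual} applies to $\varphi_A$ and $\varphi_{A'}$.

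Decompose $\varphi_A$ as in Lemma \ref{lem:shapes}(i), and $\varphi_{A'}$ as in Lemma \ref{lem:shapes}(ii). The diagram $\cN_k(\varphi_{A'})$ is $\cB_j(\varphi_{A'})$ with at most one point removed. By \eqref{eq:add}, it contains the diagrams of all the pieces of $\varphi_{A'}$ except at most one. Discard that piece.

For each $T\in\cT$, we have $1-v(T)-3v_0/4\ge0$. Since $m$ and $m'$ are comparable, for large $m$,
\[
m^{1-v(T)-3v_0/4}\le(m')^{1-v(T)-v_0/2}-1.
\]
We can therefore assign to the typed pieces of $\varphi_A$ distinct remaining pieces of $\varphi_{A'}$ of the same types. Two pieces of type $T$ have diagrams within $2\epsilon$ of $\cB_j(\psi_T)$, and hence within $4\epsilon$ of each other. The pieces bounded by $\epsilon$ contribute only points of persistence at most $\epsilon$.

This gives a matching between $\cN_k(\varphi_A)$ and $\cN_k(\varphi_{A'})$ that moves points by at most $5\epsilon$ and covers all points of the first diagram with persistence above $10\epsilon$. There are finitely many such points. Exchanging the samples gives another matching that does the same for the second diagram. The theorem of \citet{md} states that, if one matching in a bipartite graph covers a set of left vertices and another covers a set of right vertices, then some matching covers both sets. Hence $\dB(\cN_k(\varphi_A),\cN_k(\varphi_{A'}))\le5\epsilon$.

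Since $\|g_A/r_m-\varphi_A\|_\infty\le\epsilon$, and likewise for $A'$, the distance in the lemma is whp at most $7\epsilon$. As $\epsilon$ is arbitrary, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:size}}

We work on the event in Lemma \ref{lem:shapes}, and let $\epsilon\to0$ at the end.

\textbf{Upper bounds.} By Lemma \ref{lem:dual}, the essential births of $\varphi_A$ in degree $k$ are $0$. So those of $g_A$ are at most $\epsilon r_m$. A shape $T\in\cT$ has $v(T)\le1$, and hence $\psi_T\le1$. Lemma \ref{lem:shapes}(i) then gives $h(A)\le(1+3\epsilon)r_m$. This proves (ii) whenever $\bar a_k=1$.

Now let $k=0$ and $d\ge2$. We claim that all coordinates in $\cB_{d-1}(\psi_T)$ are at most $1/2$ for $T\in\cT$. Let $O$ be the interior of $T$, and suppose that $H_{d-1}(\{\psi_T>s\})\ne0$ for some $s>0$. By Alexander duality, the set $\{\psi_T\le s\}\cup\{\infty\}$ splits into two disjoint nonempty closed parts. This set consists of $\infty$ and the closed balls of radius $s$ centered in $\R^d\setminus O$, and each ball lies in one part. Let $K$ be the set of centers lying in the part that does not contain $\infty$. Then $K$ is compact and nonempty, and it is at distance more than $2s$ from the rest of $\R^d\setminus O$.

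Take points of $K$ with the largest and the smallest first coordinate. The outward open half-balls of radius $2s$ at these points are disjoint and lie in $O$. Hence $(2s)^d\le v(T)\le1$, which proves the claim.

By Lemmas \ref{lem:dual} and \ref{lem:shapes}(i), $\cN_0(A)/r_m$ is within $3\epsilon$ of a union of diagrams $\cB_{d-1}(\psi_T)$ with $T\in\cT$. All its births are $0$, because each component of a sublevel set of $g_A$ contains a point of $A$. Its deaths are therefore at most $\max(1/2+3\epsilon,6\epsilon)$. This completes the proof of (ii).

\textbf{Lower bounds.} Put $j:=d-1-k$. We construct an open set $O\subset B_1$ such that $\cB_j(\psi_O)$ contains a point $(0,t)$ with $t\ge a_k$. It suffices to find, for every $s<a_k$, a $j$-cycle in $\{\psi_O>s\}$ that is nonzero in $H_j(O)$.
\begin{itemize}
\item If $k=d-1$, take $O=B_1$. The cycle is the origin.
\item If $k=0$ and $d\ge2$, take $O=B_1\setminus\{0\}$. The cycle is the sphere of radius $1/2$ about the origin.
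\item If $1\le k\le d-2$, take $O=B_1\setminus\Sigma$, where $\Sigma$ is a round $k$-sphere of radius $1/3$ about the origin. Choose $s'\in(s,1/3)$. The cycle is the $j$-sphere of radius $s'$ in the normal space to $\Sigma$ at one of its points, centered at that point. It is at distance $s'$ from $\Sigma$ and lies in $B_{2/3}$, so it lies in $\{\psi_O>s\}$. It links $\Sigma$ once, so it is nonzero in $H_j(\R^d\setminus\Sigma)$ and hence in $H_j(O)$.
\end{itemize}

Let $T$ be the union of the cubes contained in $\sigma O$. Then $v(T)\le\sigma^d$, and $T\in\cT$ for small $\epsilon$. As in \eqref{eq:inner}, $\|\psi_T-\psi_{\sigma O}\|_\infty\le\epsilon/2$. For small $\epsilon$, the diagram $\cB_j$ of each piece of type $T$ therefore contains a point within $3\epsilon$ of $(0,\sigma t)$. By Lemma \ref{lem:shapes}(ii), \eqref{eq:add} and Lemma \ref{lem:dual}, $\cN_k(\varphi_A)$ has at least $m^{1-\sigma^d-v_0/2}-1$ such points. By stability, $\cN_k(A)/r_m$ has as many points within $5\epsilon$ of $(0,\sigma t)$. Since $v_0\to0$ as $\epsilon\to0$, this proves (iii).

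Finally, apply (iii) with $k=d-1$ and $\sigma$ close to $1$. Every death in $\cN_{d-1}(A)$ is at most $h(A)$, so $h(A)\ge(1-o_\P(1))r_m$. This completes the proof of (i). \qed

\end{document}
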